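\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bigast}{\mathop{\ast}}
\renewcommand*\labelenumi{(\theenumi)}

\title{An elementary proof of aperiodicity\\ for automorphism groups of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
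Let $G=G_1\ast\dots\ast G_k\ast F$ be the Grushko decomposition of a finitely presented torsion free group. Under aperiodicity assumptions on the factors $G_j$, Guerch constructed a torsion free finite index subgroup of $\Out(G)$ whose elements fix all their periodic conjugacy classes of elements and of free factors. We give a short proof of this theorem, based on group algebras and on ends of groups. It uses no JSJ decomposition, train track or lamination, and it only requires $G$ to be finitely generated. For free groups, where the theorem is due to Handel--Mosher, it reduces to a page of linear algebra.
\end{abstract}

\section{Introduction}

A periodic orbit of an automorphism turns into a set of fixed points once the automorphism is raised to a suitable power. In arguments involving a whole group of automorphisms, one would rather pass once and for all to a finite index subgroup in which no power is needed.

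In the classical cases, the level $3$ congruence subgroup has this property. For $\mathrm{GL}_n(\ZZ)$ this goes back to Minkowski. In the mapping class group of a closed surface, the level $3$ subgroup is torsion free by Serre~\cite{Serre61}, and its elements fix their periodic curves and subsurfaces by Ivanov~\cite{Ivanov}. For a free group $F$, the kernel of the action of $\Out(F)$ on $H_1(F,\ZZ/3\ZZ)$ is torsion free by Baumslag--Taylor~\cite{BT}. Handel--Mosher~\cite[Theorems II.3.1 and II.4.1]{HM} showed, using train tracks, that its elements fix their periodic conjugacy classes of elements and of free factors. Guerch~\cite{Guerch} extended these results to free products, in the following setting.

\medskip

\noindent{\bf Standing Assumptions} (\cite[Section~3.1]{Guerch}).
{\it The group $G$ is finitely generated and torsion free, with Grushko decomposition $G=G_1\ast\dots\ast G_k\ast F$. For each $j$, we are given a torsion free finite index subgroup $\Out^*(G_j)$ of $\Out(G_j)$ such that every $\psi\in\Out^*(G_j)$ satisfies:
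\begin{itemize}
\item[\rm(SA1)] a finitely generated subgroup of $G_j$ which is fixed elementwise by a representative of a positive power of $\psi$ is fixed elementwise by a representative of $\psi$;
\item[\rm(SA2)] every representative of $\psi$ fixes all its periodic elements.
\end{itemize}}

Let $\mathcal G=\{[G_1],\dots,[G_k]\}$ be the set of conjugacy classes of the factors. Every automorphism preserves it, so $\Out(G,\mathcal G)=\Out(G)$. Let $\IA(G,\mathcal G,3)$ be the group of outer automorphisms which act trivially on $H_1(G,\ZZ/3\ZZ)$ and which, for each $j$, fix $[G_j]$ and induce an element of $\Out^*(G_j)$. It has finite index in $\Out(G)$ by construction. Our purpose is to give a simple proof of the main theorem of~\cite{Guerch}.

\begin{theo}[{Guerch~\cite[Theorems~1.2, 4.1 and 5.1]{Guerch}}]\label{thm:main}
Let $G$ satisfy the Standing Assumptions and let $\phi\in\IA(G,\mathcal G,3)$.
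\begin{enumerate}
\item If $\phi$ has finite order, then $\phi$ is trivial.
\item The outer automorphism $\phi$ fixes all its periodic conjugacy classes of elements. More generally, a finitely generated subgroup of $G$ which is fixed elementwise by a representative of a positive power of $\phi$ is fixed elementwise by a representative of $\phi$.
\item The outer automorphism $\phi$ fixes all its periodic conjugacy classes of free factors, and hence all its periodic free factor systems.
\item Every representative of $\phi$ fixes all its periodic elements.
\end{enumerate}
\end{theo}

The proof in~\cite{Guerch} combines JSJ decompositions of relatively hyperbolic groups, Nielsen realisation for free products, Rips--Sela theory for mapping tori, relative train tracks, attracting laminations and limit $\mathbb R$-trees. It requires $G$ to be finitely presented. We use none of these tools and we drop that hypothesis. Apart from textbook facts on free products, trees and ends, we only quote the conjugacy separability of free groups and Dunwoody's construction of a tree from a nested family of sets. Guerch also applies Theorem~\ref{thm:main} to toral relatively hyperbolic groups, by checking that they satisfy the Standing Assumptions~\cite[Section~6]{Guerch}. We do not revisit that verification.

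\medskip

Here is an outline of the argument. Suppose first that $G=F$ is free, and let $\Delta$ be the augmentation ideal of $\CC F$. The eigenvalues of a level $3$ automorphism on $\CC F/\Delta^m$ are congruent to $1$ modulo $3$. It follows that the automorphism acts there as a polynomial in any of its positive powers, and both theorems of Handel--Mosher are quick consequences.

In general the groups $G_j$ may be perfect, so powers of the augmentation ideal are of no use. Instead, we filter the vector space spanned by the conjugacy classes of $G$ by the number of alternations between the augmentation ideals of the conjugates of the $G_j$. The main observation is that $\phi$ preserves this filtration and acts \emph{letter by letter} on the graded pieces, through maps $x\mapsto a\alpha(x)b$ of the groups $G_j$ and $F$, with $\alpha$ an automorphism. These maps fix their periodic points. This settles the case of conjugacy classes, from which Assertions~(1), (2) and (4) follow.

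For Assertion~(3), the free case lets us view a periodic free factor $A$ and its image as two complements of the same normal subgroup. We measure their difference by locally constant functions on the space of ends of $A$. We show that periodic clopen sets of ends are invariant and deduce that these functions are constant, which forces the two complements to be conjugate.

\medskip

Several ingredients come from earlier work. Lemma~\ref{lem:neat} is the argument of Minkowski and Serre~\cite{Serre61}, which also underlies Borel's neat subgroups~\cite[\S17]{Borel}. Studying automorphisms of free groups through nilpotent quotients is an old method, see~\cite{BT,BL} and recently~\cite{FN}. In particular, eigenvalues on the truncated Magnus expansion are used in~\cite{OR} to control periods of elements. Alternating products of augmentation ideals are the usual way to describe a free product of algebras~\cite{Cohn}, and projections onto finitely many factors are those of Higman's unrestricted free product~\cite{Higman}. The one step that we share with~\cite{Guerch} is Lemma~\ref{lem:tree}, a variant of~\cite[Lemma~1.1]{Ivanov} and~\cite[Lemma~3.7]{Guerch}; we include its proof.

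Section~\ref{sec:background} collects the background. Section~\ref{sec:first} isolates the properties of $\phi$ that we use and treats free groups. Assertions~(1), (2) and (4) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:classes}, and Assertion~(3) in Section~\ref{sec:factors}.

\section{Background}\label{sec:background}

From now on, $G$ is a finitely generated torsion free group and $G=G_1\ast\dots\ast G_k\ast F$ is a Grushko decomposition: $F$ is free and each $G_j$ is noncyclic and freely indecomposable. An element or a subgroup is \emph{peripheral} if it is trivial or conjugate into some $G_j$. We write $\ad_g(x)=gxg^{-1}$. ``Almost all'' means all but finitely many.

\subsection{Free products}\label{sec:products}

We use the following standard facts (see~\cite[Section~IV.1]{LS} and~\cite{Trees}).

\begin{itemize}
\item[(F1)] The factors of a free product are malnormal. A cyclically reduced word of length at least $2$ has infinite cyclic centraliser, and the only cyclically reduced words conjugate to it are its cyclic permutations. In particular, nonperipheral elements of $G$ have infinite cyclic centralisers.
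\item[(F2)] (Kurosh) A subgroup $H$ of a free product is the free product of a free group and of its nontrivial intersections with conjugates of the factors, one in each $H$-conjugacy class. In particular, the classes $[G_j]$ do not depend on the Grushko decomposition, and each $G_j$ fixes a vertex in any $G$-tree with trivial edge stabilisers.
\item[(F3)] In an action on a tree with trivial edge stabilisers, the product of two nontrivial elements fixing vertices $p$ and $q$ has translation length $2d(p,q)$. Hence a subgroup consisting of elliptic elements fixes a vertex.
\item[(F4)] The preimage of a subgroup $B\subseteq F$ under the retraction $G\to F$ killing the $G_j$ is the free product of $B$ and of the groups $fG_jf^{-1}$, where $1\le j\le k$ and $f$ runs over representatives of $B\backslash F$.
\end{itemize}

We denote this retraction by $g\mapsto\bar g$. Its kernel $K$ is characteristic, so every $\Phi\in\Aut(G)$ induces an automorphism $\bar\Phi$ of $F$.

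\begin{lem}\label{lem:twofactors}
Let $X,Y$ be nontrivial groups and let $g\in X\ast Y$. If $X$ and $gYg^{-1}$ generate $X\ast Y$, then $g\in XY$.
\end{lem}

\begin{proof}
The subgroup $\langle X,gYg^{-1}\rangle$ only depends on $XgY$. If $g\notin XY$, we may thus assume that the reduced word $g$ begins in $Y$ and ends in $X$. Alternating products of nontrivial elements of $X$ and $gYg^{-1}$ are then reduced as written, so none of them lies in $Y$.
\end{proof}

Let $N=\bigast_{i\in I}N_i$ be a free product with any number of factors. The \emph{support} of an element is the finite set of indices occurring in its normal form. For $U\subseteq I$, let $N_U=\bigast_{i\in U}N_i$ and let $\pi_U\colon N\to N_U$ be the retraction killing the other factors. An automorphism $\Theta$ of $N$ which permutes the conjugacy classes of the $N_i$ acts on $I$ and maps $\ker\pi_U$ onto $\ker\pi_{\Theta U}$. It therefore induces an isomorphism
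\[\Theta_U\colon N_U\to N_{\Theta U}\qquad\text{with}\qquad\Theta_U\circ\pi_U=\pi_{\Theta U}\circ\Theta.\]

\subsection{Ends and nested families}\label{sec:ends}

Fix a locally finite Cayley graph of $G$. A \emph{cut} is a subset $X\subseteq G$ joined to its complement $X^c$ by finitely many edges. Let $\E(G)$ be the space of ends of $G$, with a compatible metric. A cut $X$ determines a clopen set $\partial X\subseteq\E(G)$, and this identifies the Boolean algebra of clopen sets with that of cuts modulo finite sets. Left translations and automorphisms preserve the family of cuts, so $G\rtimes\Aut(G)$ acts on $\E(G)$. As $G$ is torsion free, either it has at most one end, or $G\simeq\ZZ$, or $\E(G)$ is a Cantor set~\cite{Hopf}.

The next lemma is familiar from proofs of Stallings' theorem (see~\cite{SW}).

\begin{lem}\label{lem:ends}
\begin{enumerate}
\item Let $X,Y$ be cuts. For almost all $g\in G$ such that $g\notin X$ and $g^{-1}\notin Y$, we have $X\cap gY=\varnothing$.
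\item Let $Z\subseteq\E(G)$ be clopen and let $\varepsilon>0$. For almost all $g\in G$, one of the sets $gZ$, $gZ^c$ has diameter less than $\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $D$ be a ball centred at $1$ containing all edges which leave $X$ or $Y$, and suppose that $D\cap gD=\varnothing$. The ball $gD$ is connected, contains $g\notin X$ and contains no edge leaving $X$, so it misses $X$. Likewise $D$ misses $gY$. An edge leaving $X\cap gY$ would lie in $D$ or in $gD$, which both miss $X\cap gY$. So there is no such edge, and $X\cap gY$ is empty.

(2) Write $Z=\partial Y$, and partition $G$ into finitely many cuts $X_i$ such that each $\partial X_i$ has diameter less than $\varepsilon$. For $g\in X_i$, apply~(1) to $X_i^c$ and to whichever of $Y$, $Y^c$ does not contain $g^{-1}$.
\end{proof}

Two subsets $Z,Z'$ of a set \emph{cross} if each of $Z,Z^c$ meets each of $Z',Z'^c$.

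\begin{theo}[{Dunwoody~\cite[Theorem~2.1]{Dunwoody}}]\label{thm:dunwoody}
Let $\mathcal W$ be a family of nonempty subsets of a set, closed under complementation. Suppose that no two members cross, and that only finitely many members lie between any two given ones. Then $\mathcal W$ is the set of oriented edges of a tree, in which $Z^c$ is the reverse of $Z$, and $Z\supseteq Z'$ if and only if some geodesic edge path begins with $Z$ and ends with $Z'$.
\end{theo}

The tree is determined by $\mathcal W$, so any group of bijections preserving $\mathcal W$ acts on it.

\section{First aperiodicity properties}\label{sec:first}

\subsection{Admissible automorphisms}

We call a bijection of a set \emph{aperiodic} if it fixes all its periodic points.

\begin{defi}[Admissible automorphism]
An outer automorphism $\phi\in\Out(G)$, or any of its representatives, is \emph{admissible} if:
\begin{itemize}
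\item for each $j$, it fixes $[G_j]$, and all representatives of the induced class $\phi_j\in\Out(G_j)$ are aperiodic;
\item it acts trivially on $H_1(F,\ZZ/3\ZZ)$, where $F$ is viewed as $G/K$.
\end{itemize}
\end{defi}

This does not depend on the Grushko decomposition. Under the Standing Assumptions, all elements of $\IA(G,\mathcal G,3)$ are admissible, by~(SA2) and because $H_1(F,\ZZ/3\ZZ)$ is a quotient of $H_1(G,\ZZ/3\ZZ)$.

\begin{lem}\label{lem:affine}
Let $H$ be a torsion free group and let $\beta\in\Aut(H)$. Suppose that all automorphisms in the outer class of $\beta$ are aperiodic.
\begin{enumerate}
\item For all $a,b\in H$, the map $\tau\colon x\mapsto a\beta(x)b$ is aperiodic.
\item For all $n\ge1$, the map $\nu\colon x\mapsto\beta^{n-1}(x)\cdots\beta(x)x$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\tau^n(x)=x$. Put $\gamma=\ad_a\circ\beta$ and $c=\tau(x)x^{-1}$, so that $\tau^{l+1}(x)=\gamma^l(c)\tau^l(x)$ for all $l$. Then $\gamma^n(c)=c$, hence $\gamma(c)=c$ and $x=\tau^n(x)=c^nx$. Thus $c=1$.

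(2) For $\tau(h)=x^{-1}\beta(h)y$, we have $\tau^n(1)=\nu(x)^{-1}\nu(y)$. So $\nu(x)=\nu(y)$ implies $\tau(1)=1$ by~(1), that is, $x=y$.
\end{proof}

\subsection{Free groups}

The following proposition contains the two theorems of Handel--Mosher.

\begin{prop}\label{prop:free}
Let $\alpha\in\Aut(F)$ act trivially on $H_1(F,\ZZ/3\ZZ)$, and let $B$ be a possibly trivial free factor of $F$.
\begin{enumerate}
\item Let $a,b\in F$ and let $\tau(x)=a\alpha(x)b$. A coset $Bf$ which is preserved by a positive power of $\tau$ is preserved by $\tau$. In particular, $\tau$ is aperiodic.
\item The automorphism $\alpha$ fixes all its periodic conjugacy classes of elements.
\item If $[B]$ is $\alpha$-periodic, then it is fixed by $\alpha$.
\end{enumerate}
\end{prop}

We need two lemmas. Let $\mathcal O$ be the ring of all algebraic integers.

\begin{lem}\label{lem:neat}
Let $M$ be a complex square matrix whose eigenvalues lie in $1+3\mathcal O$, and let $n\ge1$. Then $M=p(M^n)$ for some polynomial $p$ with $p(1)=1$.
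\end{lem}

\begin{proof}
Suppose that $\lambda,\mu\in1+3\mathcal O$ and that $\lambda=\zeta\mu$ for a root of unity $\zeta$. Then $\zeta-1=(\lambda-1)-\zeta(\mu-1)$ lies in $3\mathcal O$. All Galois conjugates of the algebraic integer $(\zeta-1)/3$ have modulus at most $2/3$, so its norm is zero and $\zeta=1$.

Hence $x\mapsto x^n$ is injective, with nonzero derivative, on the finite set consisting of $1$ and the eigenvalues of $M$. By Hermite interpolation, there is a polynomial $p$ such that $p(x^n)-x$ vanishes to any prescribed order on this set. We conclude by the Cayley--Hamilton theorem.
\end{proof}

Let $\Delta$ be the augmentation ideal of $\CC F$, let $R_m=\CC F/\Delta^m$, and let $C_m$ be the quotient of $R_m$ by the linear span of all $xy-yx$. Conjugate elements of $F$ have the same image in $C_m$. Both parts of the next lemma are known (see~\cite{Magnus} and~\cite[Section~5.4]{AKKN}).

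\begin{lem}\label{lem:separation}
Two elements $g,h\in F$ with the same image in every $R_m$ are equal. Two elements with the same image in every $C_m$ are conjugate.
\end{lem}

\begin{proof}
Let $\rho$ be a finite dimensional complex representation of $F$. Define a representation $\rho_t$ over $\CC(t)$ by $\rho_t(x)=1+t(\rho(x)-1)$ for $x$ in a basis of $F$. Its matrix entries are regular at $t=0$ and at $t=1$, and those of $\rho_t(\Delta^m)$ vanish to order $m$ at $t=0$. So the two hypotheses give respectively $\rho_t(g)=\rho_t(h)$ and $\operatorname{tr}\rho_t(g)=\operatorname{tr}\rho_t(h)$. Setting $t=1$, we get the same equalities for $\rho$. Thus $g$ and $h$ are equal, respectively conjugate, in every finite quotient of $F$. Finally, free groups are conjugacy separable: two elements which are conjugate in every finite quotient are conjugate~\cite[Proposition~I.4.8]{LS}. In particular they are residually finite.
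\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
The eigenvalues of $\alpha$ on $\Delta/\Delta^2=H_1(F,\CC)$ lie in the multiplicatively closed set $1+3\mathcal O$. The linear extension of $\tau$ preserves each $\Delta^d$ and acts as $\alpha$ on $\Delta^d/\Delta^{d+1}$, which is a quotient of $(\Delta/\Delta^2)^{\otimes d}$. So Lemma~\ref{lem:neat} applies to $\tau$ acting on $R_m$, and to $\alpha$ acting on $C_m$. In these spaces, periodic vectors are therefore fixed and periodic subspaces are invariant. Together with Lemma~\ref{lem:separation}, this proves~(2).

Let $r\colon F\to B$ be a retraction. It acts on $R_m$ and on $C_m$, and it fixes the span of $B$ pointwise.

For~(1), we conjugate $\tau$ by a right translation to assume that $f=1$. The span of $B$ in $R_m$ is $\tau$-periodic, hence invariant. So for $g\in\tau(B)$, the elements $g$ and $r(g)$ agree in every $R_m$, and $g=r(g)\in B$. Thus $\tau(B)\subseteq B$, with equality because $B$ is periodic.

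For~(3), the same argument in $C_m$ shows that every $g\in\alpha(B)$ is conjugate to $r(g)\in B$. By~(F3), a conjugate of $\alpha(B)$ lies in $B$. By~(F2) it is a free factor of $B$, and it has the same rank, so it equals $B$.
\end{proof}

\section{Periodic conjugacy classes of elements}\label{sec:classes}

The main result of this section is the following.

\begin{theo}\label{thm:classes}
An admissible outer automorphism of $G$ fixes all its periodic nonperipheral conjugacy classes.
\end{theo}

\begin{coro}\label{coro:elements}
Every admissible automorphism $\Phi$ of $G$ is aperiodic.
\end{coro}

\begin{proof}
Extend $\Phi$ to an admissible automorphism of $G\ast\langle y\rangle$ fixing $y$. If $g\in G$ is periodic, so is the nonperipheral class $[gy]$. Hence $\Phi(g)y$ is conjugate to $gy$, and $\Phi(g)=g$ by~(F1).
\end{proof}

\subsection{A filtration of the space of conjugacy classes}

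Let $V$ be the complex vector space with basis the nonperipheral conjugacy classes of $G$. Let $\cl\colon\CC G\to V$ be the linear map sending nonperipheral elements to their classes and peripheral elements to $0$. It satisfies $\cl(xy)=\cl(yx)$.

Let $\Delta_j$ be the augmentation ideal of $\CC G_j$. A \emph{monomial} is an expression
\[x_1f_1\,x_2f_2\cdots x_mf_m\qquad\text{with }m\ge1,\ x_l\in\Delta_{j_l},\ f_l\in F,\]
where the index $l$ is read modulo $m$. An index $l$ is a \emph{break} if $f_l\neq1$ or $j_l\ne j_{l+1}$, and the monomial is \emph{reduced} if every index is a break. For $m\ge1$, let $V_m\subseteq V$ be spanned by the images of the reduced monomials of length $m$. Multiplying out at the indices which are not breaks, we see that any monomial with exactly $m$ breaks has its image in $V_m$. Let $V_0$ be spanned by the classes of the nontrivial elements of $F$, and put $V^m=\sum_{d\ge m}V_d$.

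For $m\ge1$, let $\Omega_m$ be the set of sequences $(j_l,a_l,f_l)_{l\in\ZZ/m\ZZ}$, taken up to rotation, such that $a_l\in G_{j_l}$, $f_l\in F$ and every index is a break. We allow $a_l=1$. Expanding a reduced monomial multilinearly in $x_1,\dots,x_m$, without performing any multiplication, gives an element of $\CC\Omega_m$, which we call its \emph{formal expansion}.

\begin{lem}\label{lem:basis}
We have $V=\bigoplus_{m\ge0}V_m$. For $m\geq1$, formal expansion defines an injective linear map $V_m\to\CC\Omega_m$.
\end{lem}

\begin{proof}
Let $\Omega_m'\subseteq\Omega_m$ consist of the sequences in which no $a_l$ is trivial. By~(F1), sending $\omega=(j_l,a_l,f_l)_l$ to $[a_1f_1\cdots a_mf_m]$ is a bijection from $\coprod_m\Omega'_m$ to the set of nonperipheral classes which do not meet $F$. The vectors
\[v_\omega=\cl\big((a_1-1)f_1\cdots(a_m-1)f_m\big),\qquad\omega\in\Omega'_m,\]
span $V_m$. Each $v_\omega$ is the class corresponding to $\omega$, plus a combination of classes having fewer letters in the groups $G_j$. So the $v_\omega$ form a basis of a complement of $V_0$ in $V$. This gives the direct sum, and shows that formal expansion is well defined on $V_m$. It is injective because it sends $v_\omega$ to $\omega$ plus a combination of elements of $\Omega_m\setminus\Omega'_m$.
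\end{proof}

By~(F4), the group $K$ is the free product of the groups $K_{(f,j)}=fG_jf^{-1}$, with $f\in F$ and $1\le j\le k$. We use the notation $\pi_U$ of Section~\ref{sec:products} for this decomposition. The next lemma says that, to leading order, an element of $K$ inserted in a monomial only matters through its projection to the two neighbouring factors.

\begin{lem}\label{lem:insertion}
Let $x_1f_1\cdots x_mf_m$ be a reduced monomial and let $u_1,\dots,u_m\in K$. Put $U_l=\{(1,j_l),(f_l,j_{l+1})\}$ and $u_l'=\pi_{U_l}(u_l)$. Then
\[\cl(x_1u_1f_1\cdots x_mu_mf_m)\equiv\cl(x_1u'_1f_1\cdots x_mu'_mf_m)\pmod{V^{m+1}}.\]
\end{lem}

\begin{proof}
Write each $u_l$ as a product of letters $c\in K_{(f,j)}$. Write each letter as $1+(c-1)$, where $c-1\in f\Delta_jf^{-1}$, and expand the left-hand side into a sum of monomials. Consider one of them, and let $i_1,\dots,i_p$ be the indices of the letters of $u_l$ for which the term $c-1$ was chosen. The number of breaks between $x_l$ and $x_{l+1}$ is the number of changes in the sequence
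\[(1,j_l),\ i_1,\ \dots,\ i_p,\ (f_l,j_{l+1}).\]
Its two extreme terms are distinct. So there is at least one change, and there are at least two if some $i_q$ lies outside $U_l$. The monomials in which this happens for some $l$ have at least $m+1$ breaks. The other ones add up to the right-hand side.
\end{proof}

\subsection{The action on the graded pieces}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Let $\phi$ be admissible and let $\Phi\in\phi$. For each $j$, write $\Phi_{|G_j}=\ad_{w_j}\circ\alpha_j$ with $w_j\in G$ and $\alpha_j\in\phi_j$.

\medskip

\noindent{\bf Claim.} For every $m\ge0$, we have $\phi(V^m)\subseteq V^m$, and every periodic vector of $V^m/V^{m+1}$ is fixed.

\medskip

The subspace $V^1$ is the kernel of the map $V\to V_0$ induced by $g\mapsto\bar g$. So $\phi$ acts on $V^0/V^1$ by permuting the nontrivial conjugacy classes of $F$, and this permutation is aperiodic by Proposition~\ref{prop:free}(2). The linear extension of an aperiodic permutation is aperiodic, because the support of a periodic vector consists of periodic points. This settles the case $m=0$.

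Now let $x_1f_1\cdots x_mf_m$ be a reduced monomial. Write
\[w_{j_l}^{-1}\Phi(f_l)w_{j_{l+1}}=u_lf_l^*,\qquad\text{with }u_l\in K\text{ and }f_l^*=\bar w_{j_l}^{-1}\bar\Phi(f_l)\bar w_{j_{l+1}}\in F.\]
If $j_l=j_{l+1}$, then $f_l\ne1$ and so $f^*_l\neq1$. Thus every index is still a break when the $f_l$ are replaced by the $f_l^*$. We have
\[\phi\big(\cl(x_1f_1\cdots x_mf_m)\big)=\cl\big(\alpha_{j_1}(x_1)u_1f_1^*\cdots\alpha_{j_m}(x_m)u_mf_m^*\big).\]

Fix $l$, and put $j=j_l$, $j'=j_{l+1}$ and $U=\{(1,j),(f_l,j')\}$. The automorphism $\Theta=\ad_{w_j}^{-1}\circ\Phi$ of $K$ permutes the conjugacy classes of its factors. It preserves $K_{(1,j)}$ and sends $K_{(f_l,j')}$ to $u_lK_{(f_l^*,j')}u_l^{-1}$. Since $\Theta_U$ is onto, Lemma~\ref{lem:twofactors} shows that $\pi_{\Theta U}(u_l)\in K_{(1,j)}K_{(f_l^*,j')}$. In other words,
\[\pi_{\Theta U}(u_l)f_l^*=b_lf_l^*b'_l,\]
where $b_l\in G_{j_l}$ and $b_l'\in G_{j_{l+1}}$ only depend on the triple $(j_l,f_l,j_{l+1})$. Lemma~\ref{lem:insertion} now gives
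\[\phi\big(\cl(x_1f_1\cdots x_mf_m)\big)\equiv\cl(x_1^*f_1^*\cdots x_m^*f_m^*)\pmod{V^{m+1}},\]
where $x_l^*=b'_{l-1}\alpha_{j_l}(x_l)b_l\in\Delta_{j_l}$. As this holds for all $m\geq 1$, the filtration is preserved. Moreover, under the embedding of Lemma~\ref{lem:basis}, the action on $V^m/V^{m+1}\simeq V_m$ is the restriction of the linear extension of the permutation
\[(j_l,\,a_l,\,f_l)_l\longmapsto\big(j_l,\ b'_{l-1}\alpha_{j_l}(a_l)b_l,\ f_l^*\big)_l\]
of $\Omega_m$. It remains to see that this permutation is aperiodic. A sequence which is periodic up to rotation is periodic. Its entries $f_l$ are then fixed, by Proposition~\ref{prop:free}(1). Hence the elements $b_l,b_l'$ are constant along its orbit, and the entries $a_l$ are fixed by Lemma~\ref{lem:affine}(1). The claim is proved.

\medskip

Finally, let $v\in V$ satisfy $\phi^n(v)=v$ with $n\geq 1$, and put $w=\phi(v)-v$. Then $w$ is periodic and $\sum_{l=0}^{n-1}\phi^l(w)=0$. If $w\in V^m$, this sum is congruent to $nw$ modulo $V^{m+1}$ by the claim, so $w\in V^{m+1}$. Therefore $w\in\bigcap_mV^m=\{0\}$.
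\end{proof}

\subsection{Periodic subgroups and torsion}

To pass from elements to subgroups, we use a form of the known fact that pointwise inner automorphisms of free products are inner (see~\cite{Grossman,Neshchadim}).

\begin{lem}\label{lem:inner}
Let $P=X\ast Y$ with $X$ and $Y$ infinite. An automorphism $\theta$ of $P$ which fixes the conjugacy class of every element acting hyperbolically on the Bass--Serre tree is inner.
\end{lem}

\begin{proof}
The automorphism $\theta$ permutes the remaining classes, so $\theta(X)$ and $\theta(Y)$ each fix a vertex by~(F3). Let $x\in X$ and $y\in Y$ be nontrivial. The element $\theta(x)\theta(y)$ is conjugate to $xy$, so it has translation length $2$ and the two vertices are adjacent. After composing $\theta$ with an inner automorphism, their stabilisers are $X$ and $Y$, in some order. By~(F1), we then have $\{\theta(x),\theta(y)\}=\{x,y\}$ for all such $x,y$. Varying $y$ gives $\theta(x)=x$, and then $\theta(y)=y$.
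\end{proof}

\begin{prop}\label{prop:subgroups}
Let $\phi$ be admissible, let $n\geq1$ and let $\Psi\in\phi^n$. If the fixed subgroup $P=\Fix(\Psi)$ is not peripheral, then some representative of $\phi$ fixes $P$ elementwise.
\end{prop}

\begin{proof}
By~(F3), the group $P$ contains nonperipheral elements. For each such element $h$, Theorem~\ref{thm:classes} provides $\Phi_h\in\phi$ fixing $h$. It fixes the infinite cyclic centraliser of $h$ elementwise, so we are done if $P$ is cyclic.

Assume that $P$ is not cyclic. Then $G$ is a nontrivial free product and has trivial centre. We have $\Psi=\ad_c\circ\Phi_h^n$, where $c$ centralises $h$ and is thus fixed by $\Phi_h$. So $\Phi_h$ commutes with $\Psi$ and preserves $P$. If $h,h'\in P$ are nonperipheral and $\Phi_h\Phi_{h'}^{-1}=\ad_g$, then $\ad_g$ commutes with $\Psi$, so $g\in P$. Consequently $\theta=(\Phi_h)_{|P}$ fixes the $P$-conjugacy class of every nonperipheral element $h'$ of $P$.

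By~(F2), we can write $P=X\ast Y$, with $X$ and $Y$ nontrivial, so that every peripheral element of $P$ is conjugate in $P$ into $X$ or $Y$. By Lemma~\ref{lem:inner}, $\theta$ is inner, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Assertions~(1), (2) and (4) of Theorem~\ref{thm:main}]
Assertion~(4) is Corollary~\ref{coro:elements}.

For~(2), let $H\neq\{1\}$ be finitely generated and fixed elementwise by $\Psi\in\phi^n$. If $H$ is not peripheral, we apply Proposition~\ref{prop:subgroups}. Otherwise we may assume that $H\subseteq G_j$. Then $\Psi(G_j)=G_j$ by malnormality, and $\Psi_{|G_j}\in\phi_j^n$. By~(SA1), some representative of $\phi_j$ fixes $H$ elementwise, and it extends to a representative of $\phi$. The statement on conjugacy classes is the case where $H$ is cyclic.

Assertion~(1) is the case $H=G$ of Assertion~(2).
\end{proof}

\section{Periodic free factors}\label{sec:factors}

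A free factor system is a finite set of conjugacy classes of free factors, so each member of a periodic system is periodic. Assertion~(3) of Theorem~\ref{thm:main} therefore follows from the next result.

\begin{theo}\label{thm:factors}
An admissible outer automorphism of $G$ fixes all its periodic conjugacy classes of free factors.
\end{theo}

We first study the action on ends. We then treat a free factor which is a complement of an invariant normal subgroup, and we finally reduce to that situation using the free case.

\subsection{Periodic clopen sets of ends}

\begin{lem}\label{lem:tree}
Let $\Phi\in\Aut(G)$ be admissible. Suppose that $G\rtimes\langle\Phi\rangle$ acts on a tree $T$ without leaves, and that $G$ acts on the oriented edges freely and with finitely many orbits. Then $\Phi$ fixes all its periodic oriented edges.
\end{lem}

\begin{proof}
If there is a periodic edge, then $\Phi$ fixes a vertex of the barycentric subdivision, by which we replace $T$. Edge stabilisers in $G$ remain trivial. Let $\sigma$ be the automorphism of the finite graph $\Gamma=G\backslash T$ induced by $\Phi$.

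The natural surjection $G\to H_1(\Gamma,\ZZ/3\ZZ)$ kills the groups $G_j$, so $\sigma$ acts trivially on $H_1(\Gamma,\ZZ/3\ZZ)$. Hence $\sigma$ preserves every embedded circle of $\Gamma$, with its orientation. It also fixes every leaf $v$ of $\Gamma$. Indeed, the vertex group $G_v$ is nontrivial because $T$ has no leaves. If it contains a conjugate of some $G_j$, then $v$ is fixed because $[G_j]$ is. Otherwise $G_v$ is free by~(F2), and some homomorphism $G\to\ZZ/3\ZZ$ is nontrivial on $G_v$ and trivial on the other vertex groups of $\Gamma$. This homomorphism factors through $F$, so it is $\Phi$-invariant, and again $v$ is fixed.

Let $e$ be an oriented edge of $\Gamma$ whose origin $o$ is fixed. If $e$ lies on an embedded circle, then it is fixed. Otherwise $e$ separates $o$ from a leaf or from an embedded circle. Every embedded path from $o$ to this invariant set begins with $e$, so $e$ is fixed as well. By connectedness, $\sigma$ is the identity.

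Thus, for every oriented edge $e$ of $T$, we have $\Phi(e)=ce$ for some $c\in G$. So $\Phi$ acts on the orbit $Ge\simeq G$ by $g\mapsto\Phi(g)c$. This map is aperiodic by Corollary~\ref{coro:elements} and Lemma~\ref{lem:affine}(1).
\end{proof}

\begin{prop}\label{prop:clopen}
Let $\Phi\in\Aut(G)$ be admissible. A clopen subset of $\E(G)$ which is preserved by a positive power of $\Phi$ is preserved by $\Phi$.
\end{prop}

\begin{proof}
If $G\simeq\ZZ$, then $\Phi$ is the identity, so we may assume that $\E(G)$ is a Cantor set. Suppose that a clopen set $Y_0$ is preserved by $\Phi^n$ but not by $\Phi$. Then $Y=Y_0\setminus\Phi(Y_0)$ is nonempty, preserved by $\Phi^n$ and disjoint from $\Phi(Y)$. We shrink $Y$ until it defines an edge of a tree.

Let $P=\Fix(\Phi)$, and let $\mathcal V$ be the family of sets $g\Phi^l(Y)$ with $g\in P$ and $0\le l<n$. They are permuted by $P$ and by $\Phi$, and each is preserved by $\Phi^n$. Write $Y=\partial X$. For every $l$, the set $\Phi^l(X)\cap P=X\cap P$ is finite, since it lies in $X\cap\Phi(X)$. By Lemma~\ref{lem:ends}(1), only finitely many members of $\mathcal V$ meet $Y$. Call two ends equivalent if they lie in the same members of $\mathcal V$, and let $Z\subseteq Y$ be an equivalence class. Then $Z$ is clopen, nonempty, preserved by $\Phi^n$ and disjoint from $\Phi(Z)$.

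Let $\mathcal W$ consist of the sets $g\Phi^l(Z)$, with $g\in G$ and $0\le l<n$, and of their complements. We claim that no two of them cross. If $g\Phi^l(Z)$ crosses $Z$, then both it and its complement have diameter at least $d(Z,Z^c)$. For a given $l$, the set of such $g$ is thus finite by Lemma~\ref{lem:ends}(2). It is $\Phi^n$-invariant, so it lies in $P$ by Corollary~\ref{coro:elements}. But for $g\in P$, the set $g\Phi^l(Z)$ is an equivalence class and cannot cross $Z$. The claim follows.

Nonempty clopen sets have positive diameter. So Lemma~\ref{lem:ends}(2) also shows that only finitely many members of $\mathcal W$ lie between two given ones, and that their $G$-stabilisers are finite, hence trivial. Let $T$ be the tree given by Theorem~\ref{thm:dunwoody}. It has no leaves, because every member $\partial X'$ of $\mathcal W$ contains infinitely many others: by Lemma~\ref{lem:ends}(1), it contains $gZ$ or $gZ^c$ for almost all $g\in X'$. The edge $Z$ of $T$ is periodic and is not fixed, which contradicts Lemma~\ref{lem:tree}.
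\end{proof}

\subsection{Periodic complements of a normal subgroup}

\begin{prop}\label{prop:complements}
Let $L=A\ast\big(\bigast_{\lambda\in\Lambda}H_\lambda\big)$, where $\Lambda$ may be infinite, all factors are nontrivial, finitely generated and torsion free, and the $H_\lambda$ are noncyclic and freely indecomposable. Let $N$ be the normal closure of the $H_\lambda$. Let $\Phi\in\Aut(L)$ permute the conjugacy classes of the $H_\lambda$, and suppose that:
\begin{enumerate}
\item the induced permutation of $\Lambda$ is aperiodic;
\item whenever an automorphism in the outer class of $\Phi$ preserves a conjugate of some $H_\lambda$, its restriction to that conjugate is aperiodic;
\item the induced automorphism $\alpha$ of $A=L/N$ is admissible.
\end{enumerate}
If $\Phi^n(A)$ is conjugate to $A$ for some $n\ge1$, then so is $\Phi(A)$.
\end{prop}

\begin{proof}
We have $N=\bigast_{i\in I}N_i$, where $I=A\times\Lambda$ and $N_{(a,\lambda)}=aH_\lambda a^{-1}$. As in Section~\ref{sec:products}, the automorphism $\Phi$ and the inner automorphisms of $L$ act on $I$. The group $N$ acts trivially, $A$ acts freely with quotient $\Lambda$, and $\Phi(ai)=\alpha(a)\Phi(i)$.

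For a complement $C$ of $N$ in $L$, let $s_C\colon A\to C$ be the corresponding section and put $z_C(a)=s_C(a)a^{-1}\in N$. Then
\begin{equation}\label{eq:cocycle}
z_C(aq)=z_C(a)\cdot az_C(q)a^{-1}\qquad\text{for all }a,q\in A.
\end{equation}
Let $U\subseteq I$ be finite. For any $h\in N$, we have $\pi_U(aha^{-1})=1$ for almost all $a\in A$, since $A$ acts freely on $I$. By~\eqref{eq:cocycle}, the function $\pi_U\circ z_C$ therefore changes value along only finitely many edges of a Cayley graph of $A$. Given two complements $C,C'$, the same holds for
\[a\longmapsto\pi_U\big(z_C(a)z_{C'}(a)^{-1}\big)=\pi_U\big(s_C(a)s_{C'}(a)^{-1}\big).\]
The fibres of this function partition $A$ into finitely many cuts, so it induces a locally constant function $\delta_U(C,C')\colon\E(A)\to N_U$. These functions have the following properties.
\begin{itemize}
\item[(a)] $\delta_U(C,C'')=\delta_U(C,C')\,\delta_U(C',C'')$.
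\item[(b)] If $\Theta\in\Aut(L)$ permutes the classes $[H_\lambda]$ and induces $\theta$ on $A$, then $\delta_{\Theta U}(\Theta C,\Theta C')\circ\theta=\Theta_U\circ\delta_U(C,C')$.
\item[(c)] If $C$ and $C'$ are conjugate, then $\delta_U(C,C')$ is constant.
\end{itemize}
Property~(a) is clear, and~(b) follows from $s_{\Theta C}\circ\theta=\Theta\circ s_C$. For~(c), write $C=hC'h^{-1}$ with $h\in N$. Then $s_C(a)s_{C'}(a)^{-1}$ is the product of $h$ and of an $N$-conjugate of $ah^{-1}a^{-1}$, so it projects to $\pi_U(h)$ for almost all $a$.

Call a finite set $U\subseteq I$ \emph{good} if $\delta_U(\Phi A,A)$ is constant. By~(a) and~(c), whether $\delta_U(C,C')$ is constant only depends on the conjugacy classes of $C$ and $C'$. So the family of good sets only depends on the outer class of $\Phi$, and by~(b) it is invariant under $A$ and under $\Phi^{\pm n}$. Put $z=z_{\Phi A}$. Then $U$ is good if and only if $\pi_U\circ z$ is constant outside a finite subset of $A$.

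\medskip

\noindent{\it Step 1. A finite set $U$ which is fixed pointwise by an automorphism in the outer class of $\Phi$ is good.}

\medskip

We may assume that this automorphism is $\Phi$. Let $\beta=\Phi_U\in\Aut(N_U)$ and $u=\delta_U(\Phi A,A)$. By~(b),
\[\delta_U(\Phi^{l+1}A,\Phi^lA)=\beta^l\circ u\circ\alpha^{-l}.\]
For $l=n$, the left-hand side is obtained from $u$ by multiplying on both sides by constants, by~(a) and~(c). So $\alpha^n$ permutes the finitely many fibres of $u$. By Proposition~\ref{prop:clopen}, each fibre is $\alpha$-invariant, that is, $u\circ\alpha=u$. Hence
\[(\beta^{n-1}\circ u)\cdots(\beta\circ u)\,u=\delta_U(\Phi^nA,A),\]
which is constant by~(c). The automorphism $\beta$ is admissible by Hypothesis~(2). So Corollary~\ref{coro:elements} allows us to apply Lemma~\ref{lem:affine}(2), and $u$ is constant.

\medskip

\noindent{\it Step 2. Every finite set $U$ is good.}

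\medskip

We first note that a union of good sets which are far apart is good. Label each oriented edge $(a,a')$ of the Cayley graph of $A$ by $z(a)^{-1}z(a')$. By~\eqref{eq:cocycle}, translating an edge by $b\in A$ conjugates its label by $b$. A finite set $W\subseteq I$ is good if and only if there is a function $y_W\colon A\to N_W$, trivial outside a finite set, such that $\pi_W$ sends the label of each edge $(a,a')$ to $y_W(a)^{-1}y_W(a')$. This function is then unique. Let $D(W)$ be the finite set of edges such that the support of the label meets $W$, or such that $y_W$ is nontrivial at an endpoint. We have $D(bW)=bD(W)$ for $b\in A$. If $W_0,\dots,W_s$ are good and the sets $D(W_l)$ are pairwise disjoint, then $\bigcup_lW_l$ is good: the product of the $y_{W_l}$ has the required property, because at most one $W_l$ contributes on each edge.

Now let $U$ be any finite set. Let $U_0$ consist of its elements lying over points of $\Lambda$ which are not fixed by $\Phi$. Every other element $i$ satisfies $\Phi(i)=ai$ for a unique $a\in A$. Partition $U\setminus U_0$ into $U_1,\dots,U_s$ according to the distinct values $a_1,\dots,a_s$ of $a$. For $l\ge1$, the set $U_l$ is fixed pointwise by $\ad_{a_l}^{-1}\circ\Phi$, so it is good by Step~1. Moreover
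\[\Phi^m(U_l)=b_{l,m}U_l,\qquad\text{where }b_{l,0}=1\text{ and }b_{l,m+1}=\alpha(b_{l,m})a_l.\]
For $l\ne l'$, the sequence $(b_{l,m}^{-1}b_{l',m})_m$ is the orbit of $1$ under $x\mapsto a_l^{-1}\alpha(x)a_{l'}$. This map does not fix $1$, and it is aperiodic by Corollary~\ref{coro:elements} and Lemma~\ref{lem:affine}(1). So the sequence is injective, and the sets $D(\Phi^mU_l)=b_{l,m}D(U_l)$ are pairwise disjoint for all large $m$.

The supports of the labels lie over a finite subset of $\Lambda$. By Hypothesis~(1), the set $\Phi^m(U_0)$ misses all of them when $m$ is large, so it is good and $D(\Phi^mU_0)=\varnothing$. Hence $\Phi^m(U)$ is good for all large $m$. Taking for $m$ a multiple of $n$, we conclude that $U$ is good.

\medskip

\noindent{\it Step 3. The group $\Phi(A)$ is conjugate to $A$.}

\medskip

For finite $U$, let $c_U$ be the value taken by $\pi_U\circ z$ at almost all points. Then $\pi_W(c_U)=c_W$ for $W\subseteq U$. Choose $t\in A\setminus\{1\}$, let $S$ be the union of the supports of $z(t)$ and $z(t^{-1})$, and put $S^\pm=\bigcup_{p\ge0}t^{\pm p}S$. By~\eqref{eq:cocycle}, the element $z(t^{\pm m})$ is supported in $S^\pm$ for all $m\geq1$. So every $c_U$ is supported in $W=S^+\cap S^-$. This set is finite, because $\langle t\rangle\simeq\ZZ$ acts freely on $I$. It follows that $c_U$ equals $c:=c_W$ for all finite $U\supseteq W$.

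Let $q\in A$, and choose $U$ containing $W$, $qW$ and the support of $z(q)$. Applying $\pi_U$ to $z(qa)=z(q)\cdot qz(a)q^{-1}$, with $a$ outside a finite set, we get $c=z(q)\,qcq^{-1}$. Thus $s_{\Phi A}(q)=z(q)q=cqc^{-1}$, and $\Phi(A)=cAc^{-1}$.
\end{proof}

\subsection{Conclusion and proof of Theorem~\ref{thm:factors}}

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
Let $\phi$ be admissible, and let $A$ be a nontrivial free factor whose conjugacy class is fixed by $\phi^n$, with $n\geq1$. Choose the Grushko decomposition of $G$ so that $A=G_1\ast\dots\ast G_r\ast B$, where $B$ is a free factor of $F$. Let $L$ be the preimage of $B$ under $G\to F$.

We first find $\Phi\in\phi$ such that $\bar\Phi(B)=B$ and $\Phi^n(A)$ is conjugate to $A$ in $L$. If $B\ne\{1\}$, Proposition~\ref{prop:free}(3) provides $\Phi$ with $\bar\Phi(B)=B$. Writing $\Phi^n(A)=gAg^{-1}$, we see that $\bar g$ normalises $B$, so $\bar g\in B$ and $g\in L$. If $B=\{1\}$, then $r\ge1$ and we choose $\Phi$ preserving $G_1$. The conjugate $\Phi^n(A)$ of $A$ contains $G_1$, so it equals $A$ by malnormality. In both cases $\Phi(L)=L$.

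By~(F4), the group $L$ is the free product of $B$ and of groups $fG_jf^{-1}$ indexed by the pairs $(Bf,j)$; we represent the coset $B$ by $f=1$. For $g\in G$, the group $gG_jg^{-1}$ is conjugate in $L$ to the factor of index $(B\bar g,j)$. Writing $\Phi(G_j)=w_jG_jw_j^{-1}$, we deduce that $\Phi$ permutes the $L$-conjugacy classes of these factors by
\[(Bf,j)\longmapsto\big(\bar\Phi(Bf)\bar w_j,\,j\big).\]
This permutation is aperiodic by Proposition~\ref{prop:free}(1). The classes having a representative inside $A$ are those of index $(B,j)$ with $j\le r$. They are permuted by $\Phi^n$, hence fixed by $\Phi$.

Denote the remaining factors by $H_\lambda$, $\lambda\in\Lambda$. Then $L=A\ast\big(\bigast_\lambda H_\lambda\big)$, and $\Phi_{|L}$ satisfies Hypothesis~(1) of Proposition~\ref{prop:complements}. Hypothesis~(2) holds because $\phi$ is admissible. The automorphism $\alpha$ of $A$ fixes $[G_j]$ and induces $\phi_j$ for each $j\le r$. On the free quotient $B$ of $A$ it induces $\bar\Phi_{|B}$, which acts trivially on $H_1(B,\ZZ/3\ZZ)\subseteq H_1(F,\ZZ/3\ZZ)$. So Hypothesis~(3) holds as well, and $\Phi(A)$ is conjugate to $A$.
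\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
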